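\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\U}{\mathbf{u}}
\newcommand{\C}{\mathcal{C}_U}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\epsilon}
\newcommand{\hn}{\widehat{n}}

\title{Instance-Optimal Generalized Uniformity Testing\\ at Every Confidence Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized uniformity testing, an algorithm samples from a distribution $p$ on an unknown discrete domain and must decide whether $p$ is uniform on some subset or $\eps$-far from all such distributions. Diakonikolas, Kane and Stewart determined the worst-case sample complexity for constant error probability. We extend their theorem to every error probability $\delta$ and to every individual input.

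With $L=\ln(1/\delta)$, we show that the sample complexity at support size $n\ge2$ is
\[
\Theta\left(\frac{n^{2/3}L^{1/3}}{\eps^{4/3}}+\frac{\sqrt{nL}+L}{\eps^2}\right).
\]
Moreover, one polynomial-time tester uses, on \emph{every} $p$, at most $O(1+\ln\ln(1/\eps)/L)$ times as many samples as the best tester designed for that $p$. This ratio is optimal. For uniformity on a known domain, the method reduces the polylogarithmic competitive ratios of Blanc, Canonne and Waingarten to a constant for testing and to a doubly logarithmic factor for tracking.
\end{abstract}

\section{Introduction}

Suppose that we can sample from a distribution $p$ on a discrete domain about which nothing is known, and we wish to decide whether all elements of its support are equally likely. Let $\U_S$ be the uniform distribution on a finite nonempty set $S$, and let $\C$ be the class of all such distributions. An \emph{$(\eps,\delta)$-tester} draws samples one at a time and halts almost surely. With probability at least $1-\delta$, it must output YES if $p\in\C$ and NO if $\dtv(p,\C)\ge\eps$. Its \emph{cost} on $p$ is the expected number of samples it draws. Since the domain has no structure, a tester learns only which of its samples are equal.\footnote{Nothing is lost by this convention. A tester that reads labels can be run on independent random labels from $[0,1]$, attached to the elements as they first appear. Its cost is then at most its largest cost over the relabelings of $p$.}

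Batu and Canonne~\cite{BC17} introduced this problem. For $\delta=1/3$, they gave a tester of cost $O(1/(\eps^6\|p\|_3))$ and proved an $\Omega(1/\|p\|_3)$ lower bound. Diakonikolas, Kane and Stewart~\cite{DKS18} improved the cost to
\begin{equation}\label{eq:dks}
O\left(\frac1{\eps^{4/3}\|p\|_3}+\frac1{\eps^2\|p\|_2}\right)
\end{equation}
and gave a matching lower bound on a family of nearly uniform inputs. As far as we know, this is still the best result for the problem. It leaves two questions open.

The first is the dependence on $\delta$. Majority voting multiplies \eqref{eq:dks} by $\ln(1/\delta)$. On a known domain this is wasteful, and the optimal dependence is known for uniformity~\cite{DGPP18} and for closeness~\cite{DGKPP21}.

The second is the cost of an individual input, which can be far below \eqref{eq:dks}. Let $p$ put mass $2\eps$ on one element and spread the rest evenly over $\eps^{-3}$ others. Then \eqref{eq:dks} is of order $\eps^{-3}$. Yet $O(1/\eps)$ samples typically show one element several times and no other element twice, which is unlikely under every uniform distribution.

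Guarantees that compete with the best algorithm for each input were studied by Acharya et al.~\cite{ADJOP11} for closeness, and recently by Adar~\cite{Adar26} for estimating $\|p\|_2$. Sequential testers that adapt to the distance appear in~\cite{FFGO22}. The closest work is that of Blanc, Canonne and Waingarten~\cite{BCW25}. They test uniformity on a \emph{known} domain within a polylogarithmic factor of the optimum for each input, and they ask about broader symmetric properties.

\subsection{Our Results and Techniques}

Throughout, $L=\ln(1/\delta)$ and
\[
M(n)=\frac{n^{2/3}L^{1/3}}{\eps^{4/3}}+\frac{\sqrt{nL}+L}{\eps^2},
\qquad
R=1+\frac{\ln\ln(1/\eps)}{L}.
\]
Let $\OPT(p)$ be the infimum of the cost on $p$ over all $(\eps,\delta)$-testers, including those designed with $p$ in mind. For $\ell\ge1$, let $\tau_\ell=\tau_\ell(p)$ be the solution $t$ of
\[
\Sigma(t):=\sum_i\min\{(tp_i)^3,\,tp_i\}=\ell .
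\]
It measures how many samples are needed to see $\ell$ disjoint triple collisions.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $\eps_0>0$ such that the following holds for all $0<\eps<1$ and $0<\delta\le1/3$. There is an $(\eps,\delta)$-tester, running in time polynomial in the number of samples it draws and in $\ln(1/(\eps\delta))$, with these guarantees.
\begin{itemize}
\item[(i)] Its cost on every $p$ is $O(\tau_L/\eps^{4/3}+\tau_L^{3/4}L^{1/4}/\eps^2)$. This is $O(M(n))$ if $p$ has support size at most $n$.
\item[(ii)] If $\eps\le\eps_0$, its cost on every $p$ is $O(R)\cdot\OPT(p)$.
\end{itemize}
Conversely, if $\eps\le\eps_0$, then every $(\eps,\delta)$-tester satisfies the following.
\begin{itemize}
\item[(iii)] For every $n\ge2$, its cost on the uniform distribution on $n$ elements is $\Omega(M(n))$.
\item[(iv)] Its cost on some $p$ is $\Omega(R)\cdot\OPT(p)$.
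\end{itemize}
\end{theorem}

For constant $\delta$ we have $\tau_L=\Theta(1/\|p\|_3)$. Since $\|p\|_3^{3/4}\ge\|p\|_2$, part (i) contains \eqref{eq:dks}. For small $\delta$, it replaces the factor $L$ on the two terms of \eqref{eq:dks} by $L^{1/3}$ and $L^{1/2}$ on uniform inputs, at the price of a necessary additive term $L/\eps^2$. Part (ii) holds even for inputs that are neither uniform nor $\eps$-far. Its ratio is an absolute constant whenever $\delta\le1/\ln(1/\eps)$.

The method also improves the main results of~\cite{BCW25}. In their setting the domain $[n]$ is known. They define $\opt(p)$ as the least number of samples with which some algorithm accepts $\U_{[n]}$ and rejects every relabeling of $p$, each with probability at least $9/10$.

\begin{corollary}\label{cor:known}
On a known domain $[n]$, there are polynomial-time algorithms with the following guarantees.
\begin{itemize}
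\item[(i)] Given $t$, a test with $O(tL)$ samples accepts $\U_{[n]}$ and rejects every $p$ with $\opt(p)\le t$, each with probability at least $1-\delta$.
\item[(ii)] A sequential algorithm ever rejects $\U_{[n]}$ with probability at most $\delta$, and rejects every other $p$ after an expected $O\big(\opt(p)\,(L+\ln\ln(16+\opt(p)))\big)$ samples.
\end{itemize}
\end{corollary}

In both parts, the bounds of~\cite{BCW25} lose a polylogarithmic factor in $\opt(p)$.

\paragraph{Optimal Dependence on $\delta$.}
The tester of~\cite{DKS18} relies on $\sum_ip_i(p_i-1/n)^2$ being large when $p$ is far from $\C$. We replace the difference $p_i-1/n$ by a bounded function of it. The result has an unbiased estimator with exponential tails, so one statistic covers all three terms of $M(n)$. To choose $n$, we first wait for triple collisions, as in~\cite{BC17}, and then apply the set-size estimator of Bressan, Peserico and Pretto~\cite{BPP15}.

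\paragraph{Competing with Every Tester.}
The main new idea is a single test that simulates all others. Given a sample, consider the law of a random half of it, with the labels removed. We reject if this law has large $\chi^2$-divergence from the corresponding law for every uniform distribution. If \emph{any} test detects $p$ from half of the sample, this divergence is large by Cauchy--Schwarz.

It remains to control false alarms. We prove that on a uniform input the divergence has expectation less than $3$, for every sample size and every support size. The divergence is given by a permanent, through a formula used by Han and Niles-Weed~\cite{HN24} to study permutation mixtures. Its expectation can be computed exactly.

\paragraph{Sample Complexity Lower Bound.}
We show that accepting \emph{any} $p$ that is $\eps$-close to uniform on $n\ge2$ elements costs $\Omega(M(n))$. The hard instances adapt those of Paninski~\cite{Pan08} and of~\cite{DKS18} to the given $p$. To keep $p$ fixed in the second construction, we use the score method of Kontoyiannis, Harremo\"es and Johnson~\cite{KHJ05}. Part (iv) is a version of Farrell's iterated-logarithm bound~\cite{Far64}.

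\subsection{Notation}

We write $\U_n$ for a uniform distribution on $n$ elements and $\F_r=\sum_ip_i^r$. By Cauchy--Schwarz, $\F_2^2\le\F_3$. The mass function of $\Poi(x)$ is $\pi_x$. In a sample of size $\Poi(m)$, the counts are independent $\Poi(mp_i)$ variables. The \emph{pattern} of a sample is the partition of its positions into classes of equal samples. Its \emph{profile} is $\Phi=(\Phi_k)_{k\ge1}$, where $\Phi_k$ is the number of elements seen exactly $k$ times. Given the profile, the law of the pattern does not depend on $p$. We set
\[
\Lambda(m,n)=\min\{m^3\eps^4/n^2,\ m^2\eps^4/n,\ m\eps^2\}.
\]
Thus $\Lambda(m,n)=\Omega(L)$ exactly when $m=\Omega(M(n))$.

We use two standard facts. First, if samples arrive at the times of a unit-rate Poisson process, the expected time at which an algorithm stops equals its cost (Wald's identity). Second, for any $\phi$ with values in $[0,1]$, data processing gives
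\begin{equation}\label{eq:dp}
\KL(P\|Q)\ge\E_P[\phi]\,\ln(1/\E_Q[\phi])-\ln2 .
\end{equation}

All implied constants are absolute. A majority vote over $O(1)$ runs reduces the error to any given constant and multiplies the cost on every input by $O(1)$. We may therefore assume that $\delta\le\delta_0$, for a sufficiently small absolute constant $\delta_0\le2^{-16}$.

\section{Generalized Uniformity Tester}

Sections~\ref{sec:stat} and~\ref{sec:perm} develop the two statistics that we use, and Section~\ref{sec:code} describes the tester. We bound its cost in Section~\ref{sec:cost} and its error in Section~\ref{sec:correct}. Section~\ref{sec:known} treats known domains.

\subsection{Triple Collisions and a Statistic with Exponential Tails}\label{sec:stat}

Let $T_k$ be the number of samples drawn until the counts $X_i$ satisfy $\sum_i\lfloor X_i/3\rfloor=k$.

\begin{lemma}\label{lem:tau}
For real $\ell,c\ge1$ and integer $k\ge1$:
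\begin{itemize}
\item[(i)] $\tau_1=1/\|p\|_3$, $\tau_{c\ell}\le c\tau_\ell$, and $\ell\le\tau_\ell\le\ell/\|p\|_3$.
\item[(ii)] If some $n$ elements have total mass at least $1/2$, then $\tau_\ell\le4\max\{n^{2/3}\ell^{1/3},\ell\}$.
\item[(iii)] $\E[T_k]=O(\tau_k)$, and $\Pr[T_k\le t]\le(t^3\F_3/6)^k/k!$ for all $t>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\Sigma$ is continuous and strictly increasing. It satisfies $\Sigma(ct)\ge c\Sigma(t)$, $\Sigma(t)\le t$ and $\Sigma(1/\|p\|_3)=1$. This gives (i).

For (ii), split the $n$ elements according to whether $tp_i\ge1$. One part has mass at least $1/4$. If it is the part with $tp_i\ge1$, then $\Sigma(t)\ge t/4$. Otherwise $\Sigma(t)\ge t^3/(64n^2)$ by H\"older's inequality.

For (iii), let $X\sim\Poi(x)$. Considering $x\le4$ and $x>4$ separately shows that $\lfloor X/3\rfloor$ has mean $\Omega(\min\{x^3,x\})$ and variance $O(\min\{x^3,x\})$. Take a Poisson time window of length $C\tau_k$, where $C$ is a large constant, and note that $\Sigma(C\tau_k)\ge Ck$. By Chebyshev's inequality, the window contains $k$ disjoint triple collisions with probability at least $1/2$. Successive windows are independent, so $\E[T_k]\le2C\tau_k$. Finally, $t$ positions contain at most $(t^3/6)^k/k!$ collections of $k$ disjoint triples. Each collection consists of collisions with probability $\F_3^k$.
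\end{proof}

The next lemma describes the contribution of one element to our first statistic.

\begin{lemma}\label{lem:mgf}
Let $\lambda,x>0$, $s=1/(1+\lambda)$ and $\rho=1-s$. For independent $X,Y,Y'\sim\Poi(x)$, set
\[
U=1-e^\rho\rho^Y,\qquad V=1-e^\rho\rho^{Y'},\qquad W=XUV,\qquad b=1-e^{-s(x-\lambda)}.
\]
Then $\E[W]=xb^2$. There are absolute constants $t_0,C_0>0$ such that, for $|t|\le t_0$,
\[
\ln\E\big[e^{t(W-xb^2)}\big]\le C_0t^2x\,(b^2+s\rho^2).
\]
\end{lemma}
\begin{proof}
Since $\E[\rho^Y]=e^{-sx}$ and $\rho=s\lambda$, we have $\E[U]=b$, and so $\E[W]=xb^2$. Also $|U|,|V|,|b|\le2$. With $u=s(x-\lambda)\ge-1$, we have
\begin{equation}\label{eq:b}
\tfrac12\min\{1,|u|\}\le|b|\le2|u| .
\end{equation}

\noindent\textbf{Case I: $x\le2$.}
Here $|u|\le2$, so $sx=\rho+u\le\rho+4|b|$. Also
\[
\Var[U]=e^{2\rho-x(1-\rho^2)}\big(1-e^{-s^2x}\big)\le e^2s^2x .
\]
Hence $\E[U^2]=O(|b|+s\rho)$. As $|W|\le4X$,
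\[
\E\big[W^2e^{|W|}\big]\le\E\big[X^2e^{4X}\big]\,\E[U^2]^2=O\big(x(b^2+s\rho^2)\big).
\]
The claim follows from $e^{tW}\le1+tW+t^2W^2e^{|W|}$, valid for $|t|\le1$.

\medskip\noindent\textbf{Case II: $x>2$.}
If $\lambda\le1$, then $u\ge1/2$. If $\lambda>1$ and $x\le\lambda/2$, then $u\le-1/4$. If $\lambda>1$ and $x>\lambda/2$, then $xs\rho^2\ge\rho^3/2\ge1/16$. So $x(b^2+s\rho^2)=\Omega(1)$ in each case. With $\beta=\sqrt x\,b$, it thus suffices to bound the logarithm by $O(t^2(1+\beta^2))$.

The function $y\mapsto\rho^y$ is convex and decreasing. Among its chords with one endpoint at $x$, the steepest on $[0,\infty)$ is the one to $0$. Therefore
\[
|\rho^Y-\rho^x|\le\min\{1,|Y-x|/x\}.
\]
By the Poisson Chernoff bound, $\Pr[\sqrt x\,|\rho^Y-\rho^x|\ge z]\le2e^{-z^2/3}$ for $z\le\sqrt x$. The probability is zero for larger $z$. Hence $A=\sqrt x(U-b)$ and $A'=\sqrt x(V-b)$ are independent, centered and sub-Gaussian with an absolute constant. In particular, $\E[e^{\theta A}]\le e^{O(\theta^2)}$ for all $\theta$, and $\E[e^{\theta A^2}]\le e^{O(\theta)}$ for small $\theta\ge0$.

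For $|t|\le1/4$,
\[
\E[e^{tW}\mid U,V]=\exp\big(x(e^{tUV}-1)\big)\le\exp(txUV+t^2xU^2V^2).
\]
Now $xUV=(\beta+A)(\beta+A')$ and $xU^2V^2\le8\beta^2+8A^2$. Therefore
\[
\E\big[e^{t(W-\beta^2)}\big]\le e^{8t^2\beta^2}\,\E\big[\exp(t\beta A+t\beta A'+tAA'+8t^2A^2)\big].
\]
Apply H\"older's inequality to the four factors. The first two contribute $e^{O(t^2\beta^2)}$. The last two contribute $e^{O(t^2)}$, because $\E[e^{4tAA'}]\le\E[e^{O(t^2)A^2}]$.
\end{proof}

\subsection{A Test that Simulates Every Test}\label{sec:perm}

Fix integers $m,n\ge1$, and let $\lambda=m/n$. Write $B_a$ for the mass function of $\mathrm{Bin}(a,1/2)$. For $a,a'\in\N$ and $x\in\N^n$, define
\[
\Gamma(a,a')=\sum_k\frac{B_a(k)B_{a'}(k)}{\pi_{\lambda/2}(k)},
\qquad
G_n(x)=\frac1{n!}\sum_{\sigma\in S_n}\prod_{i=1}^n\Gamma(x_i,x_{\sigma(i)}).
\]

\begin{lemma}\label{lem:key}
\begin{itemize}
\item[(i)] If $X_1,\dots,X_n$ are independent $\Poi(\lambda)$ variables, then $\E[G_n(X)]<4$.
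\item[(ii)] Let $\phi:\N^n\to[0,1]$ be symmetric, with mean at most $\alpha$ under $\Poi(\lambda/2)^{\otimes n}$. Fix $x\in\N^n$, and let $Y_i\sim\mathrm{Bin}(x_i,1/2)$ be independent. Then $\E[\phi(Y)]^2\le\alpha\,G_n(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $K(a,a')=\Gamma(a,a')\pi_\lambda(a')$. Poisson splitting gives $\pi_\lambda(a')B_{a'}(k)=\pi_{\lambda/2}(k)\pi_{\lambda/2}(a'-k)$, so
\[
K(a,a')=\sum_kB_a(k)\,\pi_{\lambda/2}(a'-k).
\]
Thus $K$ is the Markov kernel that keeps each of $a$ particles with probability $1/2$ and then adds $\Poi(\lambda/2)$ new ones. Its $j$th power keeps each particle with probability $q=2^{-j}$ and adds $\Poi(\nu)$ new ones, where $\nu=\lambda(1-q)$. The count returns to $a$ when the number $d$ of lost particles equals the number of new ones. Therefore
\[
\sum_aK^j(a,a)=\sum_{d\ge0}\pi_\nu(d)\sum_{a\ge d}\binom ad(1-q)^dq^{a-d}
=\sum_{d\ge0}\frac{\pi_\nu(d)}{1-q}=\frac1{1-2^{-j}}.
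\]

For a fixed $\sigma$, the expectation of $\prod_i\Gamma(X_i,X_{\sigma(i)})$ factors over the cycles of $\sigma$. A cycle of length $j$ contributes $\sum_aK^j(a,a)$. By the cycle index formula for $S_n$, the mean $\E[G_n(X)]$ is the coefficient of $z^n$ in
\[
\exp\Big(\sum_{j\ge1}\frac{z^j}{j(1-2^{-j})}\Big)
=\exp\Big(\sum_{r\ge0}\sum_{j\ge1}\frac{(2^{-r}z)^j}{j}\Big)
=\frac1{1-z}\prod_{r\ge1}\frac1{1-2^{-r}z}.
\]
This coefficient is at most $\prod_{r\ge1}(1-2^{-r})^{-1}<4$.

For (ii), let $Q=\Poi(\lambda/2)^{\otimes n}$. Let $P_x(y)=\frac1{n!}\sum_\sigma\prod_iB_{x_{\sigma(i)}}(y_i)$ be the law of $Y$ after a random permutation of its coordinates. Expanding the square gives $\sum_yP_x(y)^2/Q(y)=G_n(x)$. By symmetry of $\phi$ and Cauchy--Schwarz,
\[
\E[\phi(Y)]^2=\Big(\sum_yP_x(y)\phi(y)\Big)^2\le G_n(x)\sum_yQ(y)\phi(y)^2\le\alpha\,G_n(x).\qedhere
\]
\end{proof}

The matrix $(\Gamma(x_i,x_j))_{i,j}$ is $e^{\lambda/2}$ times a nonnegative rational matrix. We can therefore approximate $G_n(x)$ by the following result.

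\begin{fact}[\cite{JSV04}]\label{fact:jsv}
The permanent of a nonnegative rational matrix can be approximated within any fixed factor greater than $1$, with probability at least $1-\eta$, in time polynomial in the input length and $\ln(1/\eta)$.
\end{fact}

The procedure \textsc{Profile-Test}$(m,\alpha)$ is as follows.
\begin{enumerate}
\item Draw $m'\sim\Poi(m)$. If $m'\notin[m/2,2m]$, stop without rejecting. Otherwise draw $m'$ samples.
\item Let $D$ be the number of distinct elements seen, and let $N=4m^2$. For every $n$ with $D\le n\le N$, pad the vector of counts with zeros to length $n$. Approximate $G_n$ of this vector within a factor $2$, with failure probability at most $\alpha/(100N)$.
\item Reject if all these approximations are at least $32/\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:profile}
Let $0<\alpha<1$.
\begin{itemize}
\item[(i)] \textsc{Profile-Test}$(m,\alpha)$ rejects each uniform distribution with probability at most $\alpha$.
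\item[(ii)] Let $m\ge100$. Suppose that some test with $\Poi(m/2)$ samples rejects each uniform distribution with probability at most $\alpha/256$, and rejects $p$ with probability at least $0.95$. Then \textsc{Profile-Test}$(m,\alpha)$ rejects $p$ with probability at least $3/4$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), consider $\U_n$ with $n\le N$. A rejection requires that $G_n\ge16/\alpha$ or that an approximation fails. By Lemma~\ref{lem:key}(i) and Markov's inequality, this has probability at most $\alpha/2$.

Now let $n>N$, and condition on $m'\le2m$. A pattern with $D$ classes has probability
\[
\frac{n(n-1)\cdots(n-D+1)}{n^{m'}}\le N^{D-m'}\le2\,\frac{N(N-1)\cdots(N-D+1)}{N^{m'}},
\]
since $D^2\le N$. So $\U_n$ is rejected with at most twice the probability of $\U_N$.

For (ii), let $\phi(y)$ be the probability that the given test rejects a sample with counts $y$. It depends only on the multiset of nonzero counts. Let $X$ be the counts of a $\Poi(m)$ sample from $p$. Obtain $Y$ by keeping each sample with probability $1/2$, and put $\psi(X)=\E[\phi(Y)\mid X]$.

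Since $Y$ is a $\Poi(m/2)$ sample from $p$, we have $\E[\psi]\ge0.95$. Hence $\psi\ge1/2$ with probability at least $0.9$. On that event, Lemma~\ref{lem:key}(ii) gives $G_n\ge64/\alpha$ for all $n\ge D$ simultaneously. Also $\Pr[m'\notin[m/2,2m]]\le5/m$ by Chebyshev's inequality. The test thus rejects with probability at least $0.9-0.05-0.01>3/4$.
\end{proof}

\subsection{Pseudo-code for the Tester}\label{sec:code}

The tester runs the three procedures of Algorithm~\ref{alg:main} on independent samples. They take turns drawing one sample each, and the first answer returned is the output. \textsc{Base} always answers. The other two may never do so. The constants $C_1,C_2,C_3$ are sufficiently large. The bound on the running time follows from Fact~\ref{fact:jsv}.

\begin{algorithm}[ht]
\caption{The three procedures of the tester}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Base}{}
\State\label{st:scale} Let $k=\lceil L\rceil$. Draw samples to observe $T=T_k$, and set $\bar n=4T^{3/2}/k^{1/2}$.
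\State Set $r=\lceil C_1L/\eps^2\rceil$ and $H=0$. Start a fresh sample.
\While{fewer than $r$ draws have repeated an earlier element}\label{st:loop}
\State Add to $H$ the number of distinct elements seen so far, and draw a sample.
\State\label{st:cut} If $H>2\bar nr$, \textbf{return} NO.
\EndWhile
\State Set $\hn=H/r$, $m=C_2M(\hn)$, $\lambda=m/\hn$ and $\rho=\lambda/(1+\lambda)$.
\State Draw three fresh $\Poi(m)$ samples, with counts $X_i,Y_i,Y_i'$.
\State Compute $Z=\sum_iX_i(1-e^\rho\rho^{Y_i})(1-e^\rho\rho^{Y_i'})$.
\State\label{st:final} If $Z<m\rho^2\eps^2/32$, \textbf{return} YES. Otherwise \textbf{return} NO.
\EndProcedure
\Procedure{Track}{}
\State Draw samples to observe $T=T_1$.
\For{$j=1,2,\dots$}
\State If \textsc{Profile-Test}$(2^jT,\ \delta/(8j^2))$ rejects on fresh samples, \textbf{return} NO.
\EndFor
\EndProcedure
\Procedure{Point-Mass}{}
\State Draw $\lceil C_3L/\eps\rceil$ samples. If they are all equal, \textbf{return} YES.
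\State If one element makes up at least $3/4$ of them, \textbf{return} NO.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Bounding the Sample Complexity}\label{sec:cost}

Up to an additive constant, the tester draws at most three times as many samples as any one procedure needs in order to answer. We bound the three procedures in turn.

\begin{lemma}\label{lem:basecost}
The cost of \textsc{Base} is $O(\tau_L/\eps^{4/3}+\tau_L^{3/4}L^{1/4}/\eps^2)$. This is always $O(L/(\eps^2\|p\|_3))$. It is $O(M(n))$ if some $n$ elements have total mass at least $1/2$.
\end{lemma}
\begin{proof}
Before draw $t$ of the loop, at least $t-1-r$ distinct elements have been seen. After $t>r$ draws we therefore have $H\ge(t-1-r)^2/2$. So the loop uses $O(r+\sqrt{\bar nr})=O(M(\bar n))$ samples. If it ends without rejecting, then $1\le\hn\le2\bar n$, and the remaining steps use $O(M(\bar n))$ samples in expectation.

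Since $T\ge3L$, we have $T+M(\bar n)=O(T/\eps^{4/3}+T^{3/4}L^{1/4}/\eps^2)$. The first claim follows from Jensen's inequality and Lemma~\ref{lem:tau}(i),(iii). The other two follow from Lemma~\ref{lem:tau}(i),(ii).
\end{proof}

This proves Theorem~\ref{thm:main}(i). To analyze \textsc{Track}, let $w(p)$ be the least $w$ for which some test with $w$ samples rejects $p$ with probability at least $1/4$, and rejects each uniform distribution with probability at most $\delta$.

\begin{lemma}\label{lem:track}
If $w=w(p)$ is finite, then \textsc{Track} returns NO on $p$ after an expected
\[
O\left(w\Big(1+\frac{\ln\ln(16+w\|p\|_3)}{L}\Big)\right)
\]
samples.
\end{lemma}
\begin{proof}
We first show that $w=\Omega(1/\|p\|_3)$. This is the lower bound of~\cite{BC17}, and we include a short proof. Consider the indicators $I_e$ that a pair $e$ among $w$ samples collides. Each $I_e$ is independent of the family of indicators of pairs disjoint from $e$. By the Chen--Stein bound~\cite[Theorem 1]{AGG89}, the total variation distance from $\sum_eI_e$ to $\Poi(\binom w2\F_2)$ is
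\[
O\Big(\sum_{e\cap f\ne\emptyset}\E[I_e]\E[I_f]+\sum_{|e\cap f|=1}\E[I_eI_f]\Big)=O(w^3\F_3).
\]
Let $n=\lceil1/\F_2\rceil$. Since $n^{-2}\le\F_3$, the same error bound holds under $\U_n$, with mean $\binom w2/n$. The two means differ by at most $w^2\F_2^2\le w^2\F_3$. Under either distribution, a triple collision has probability at most $w^3\F_3$. In the absence of one, $\sum_eI_e$ determines the profile. So the two laws of the pattern are within distance $O(w^3\F_3)$. This distance is at least $1/4-\delta$, which proves the claim.

Now condition on $T$, and put $m_j=2^jT$. Call stage $j$ \emph{good} if
\[
m_j\ge1000\,w\,(1+(\ln j)/L).
\]
For a good stage, let $k=\lceil200(1+(\ln j)/L)\rceil$, so that $m_j\ge4kw$. Consider the following test on $\Poi(m_j/2)$ samples. If at least $kw$ samples are available, it runs $k$ independent copies of the test defining $w$, and rejects if at least $k/8$ of them do.

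This test rejects a uniform distribution with probability at most
\[
2^k\delta^{k/8}\le\delta^{k/16}\le\frac1{256}\cdot\frac{\delta}{8j^2}.
\]
By Chernoff bounds, it rejects $p$ with probability at least $1-e^{-k/32}-e^{-m_j/16}\ge0.95$. By Lemma~\ref{lem:profile}(ii), a good stage therefore rejects $p$ with probability at least $3/4$.

Let $j_0$ be the first good stage. All later stages are good too. Stage $j$ draws at most $2m_j$ samples, and stage $j_0+i$ is reached with probability at most $4^{-i}$. So the expected number of samples given $T$ is $O(m_{j_0})$. Minimality of $j_0$ gives $j_0=O(\ln(16+w/T))$, and then
\[
m_{j_0}=O\big(T+w\,(1+\ln\ln(16+w/T)/L)\big).
\]
By Lemma~\ref{lem:tau}, $\E[T]=O(1/\|p\|_3)=O(w)$ and
\[
\E[1/T]\le\int_0^\infty\min\{1,\F_3/y^3\}\,dy=\tfrac32\|p\|_3 .
\]
Jensen's inequality completes the proof.
\end{proof}

For the example in the introduction, with $\delta$ constant and $\eps$ small, take $w=\lceil3/\eps\rceil$. Reject if exactly one element repeats and its count lies in $[3,w/2]$. Under $\U_n$ this has probability at most $w^3n^{-2}e^{-\Omega(w^2/n)}=O(1/w)$. So Lemma~\ref{lem:track} gives cost $O(1/\eps)$ on that input, in place of $O(\eps^{-3})$.

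\begin{lemma}\label{lem:point}
If $\eps\le1/10$ and $\max_ip_i\ge1-\eps$, then the tester has cost $O(L/\eps)$ on $p$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, \textsc{Point-Mass} fails to answer with probability at most $e^{-1/\eps}\le\eps$. This event is independent of \textsc{Base}, whose cost is $O(M(1))=O(L/\eps^2)$.
\end{proof}

\subsection{Correctness Proof}\label{sec:correct}

We bound the probability that each procedure returns a wrong answer when run alone. The three bounds sum to at most $\delta$.

\paragraph{\textsc{Track}.}
This procedure can err only on a uniform input. By Lemma~\ref{lem:profile}(i), it does so with probability at most $\sum_j\delta/(8j^2)<\delta/4$.

\paragraph{\textsc{Point-Mass}.}
Let $t=\lceil C_3L/\eps\rceil$. If $p$ is $\eps$-far from $\C$, then $\max_ip_i\le1-\eps$, so YES has probability at most $(1-\eps)^{t-1}$. The procedure never rejects $\U_1$. For $n\ge2$, split the support of $\U_n$ into at most three sets, each of mass at most $1/2$. A rejection requires one set to receive $3/4$ of the samples, which has probability at most $3e^{-t/8}$. Both bounds are at most $\delta/4$.

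\paragraph{\textsc{Base}: the estimate $\hn$.}
Suppose that $p=\U_n$. By Lemma~\ref{lem:tau}(iii) and $k!\ge(k/e)^k$,
\[
\Pr[\bar n\le n]=\Pr[T^3\le n^2k/16]\le(e/96)^k\le\delta^2 .
\]

Next consider the loop in Step~\ref{st:loop}, ignoring the cutoff in Step~\ref{st:cut}. When $D$ distinct elements have been seen, the next draw is a repeat with probability $D/n$. Let $J_t$ be the number of repeats after $t$ draws, and let $H_t$ be the value of $H$. For every $y>0$, the process $y^{-J_t}\exp((1-1/y)H_t/n)$ is a nonnegative supermartingale starting at $1$. At the end of the loop, this gives
\[
\E\big[\exp((1-1/y)\,r\hn/n)\big]\le y^r .
\]
Apply Markov's inequality with $y=1\pm\eps/16$, and use $y-1-\ln y\ge(y-1)^2/4$. We obtain
\[
\Pr[|\hn/n-1|>\eps/16]\le2e^{-r\eps^2/1024}\le\delta^2 .
\]
So, except with probability $2\delta^2$, the cutoff is not reached and $|\hn/n-1|\le\eps/16$.

\paragraph{\textsc{Base}: the mean of $Z$.}
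Condition on $\hn$, and apply Lemma~\ref{lem:mgf} to each element with $x=mp_i$. Then
\[
\mu:=\E[Z]=m\sum_ip_ib_i^2,\qquad b_i=1-e^{-\rho(\hn p_i-1)} .
\]
Let $\mu_0=m\rho^2\eps^2/16$, which is twice the threshold in Step~\ref{st:final}. If $p=\U_n$ and $|\hn/n-1|\le\eps/16$, then \eqref{eq:b} gives $|b_i|\le\rho\eps/8$ on the support. Hence $\mu\le\mu_0/4$.

Now suppose that $\dtv(p,\C)\ge\eps$, and let $\hn$ be arbitrary. As in~\cite{DKS18}, we have
\[
\Delta:=\sum_i\min\{p_i,|p_i-1/\hn|\}\ge\eps .
\]
Indeed, $\Delta=\|p-\mathbf 1_S/\hn\|_1$ for $S=\{i:p_i>1/(2\hn)\}$. If $S$ is empty, then $\Delta=1$. Otherwise $\|\U_S-\mathbf 1_S/\hn\|_1=|1-|S|/\hn|\le\Delta$, so $2\eps\le\|p-\U_S\|_1\le2\Delta$.

By \eqref{eq:b}, and by considering whether $\hn p_i\le1/2$,
\[
p_i|b_i|\ge\tfrac\rho2\,p_i\min\{1,|\hn p_i-1|\}\ge\tfrac\rho4\min\{p_i,|p_i-1/\hn|\}.
\]
Cauchy--Schwarz now gives $\mu\ge m(\sum_ip_i|b_i|)^2\ge\mu_0$.

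\paragraph{\textsc{Base}: concentration of $Z$.}
Let $v=ms\rho^2$, where $s=1-\rho$. By independence and Lemma~\ref{lem:mgf}, for $|t|\le t_0$,
\[
\ln\E\big[e^{t(Z-\mu)}\big]\le C_0t^2(\mu+v).
\]
Take $t=\min\{t_0,\ 1/(8C_0),\ \mu_0/(16C_0v)\}$, so that $C_0t^2(\mu+v)\le t\mu/8+t\mu_0/16$. Markov's inequality gives
\[
\Pr[Z\ge\mu_0/2]\le e^{-t\mu_0/16}\ \text{ if }\mu\le\mu_0/4,
\qquad
\Pr[Z<\mu_0/2]\le e^{-t\mu_0/16}\ \text{ if }\mu\ge\mu_0 .
\]
Since $\rho\ge\min\{1,\lambda\}/2$ and $1/s\ge\max\{1,\lambda\}$,
\[
t\mu_0=\Omega\big(\min\{m\rho^2\eps^2,\ m\rho^2\eps^4/s\}\big)=\Omega(\Lambda(m,\hn))=\Omega(C_2L).
\]
For large $C_2$, both probabilities are at most $\delta^2$. Thus \textsc{Base} errs with probability at most $3\delta^2\le\delta/2$, and the algorithm is an $(\eps,\delta)$-tester.

\subsection{Known Domains}\label{sec:known}

\begin{proof}[Proof of Corollary~\ref{cor:known}]
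Run \textsc{Profile-Test} with the known $n$ as its only candidate. The proof of Lemma~\ref{lem:profile} applies with $\U_{[n]}$ as the only null distribution.

The algorithm defining $\opt(p)$ becomes symmetric if we first apply a random permutation of $[n]$, and its error remains at most $1/10$. Let $\alpha\le1/10$. A majority vote over $O(\ln(1/\alpha))$ copies satisfies the hypothesis of Lemma~\ref{lem:profile}(ii) whenever $m\ge C\,\opt(p)\ln(1/\alpha)$, for a large constant $C$.

For (i), take $\alpha=1/10$ and $m=\Theta(t)$, and use a majority vote over $O(L)$ runs. For (ii), use a doubling search as in~\cite{BCW25}: run \textsc{Track} with $T=1$. Its false alarm probability is at most $\delta$. Stage $j$ rejects $p$ with probability at least $3/4$ once $2^j\ge C\,\opt(p)\ln(8j^2/\delta)$. The geometric sum in the proof of Lemma~\ref{lem:track} gives the stated cost.
\end{proof}

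\section{Sample Complexity Lower Bound}

In this section $\eps\le\eps_0$, where $\eps_0$ is a sufficiently small constant. We first bound the cost of accepting. We then deduce parts (ii) and (iii) of Theorem~\ref{thm:main}, and finally prove part (iv).

\subsection{The Cost of Accepting}

We need the modified logarithmic Sobolev inequality for Poisson measures. Below, $e_k$ is the $k$th unit vector.

\begin{fact}[\cite{BL98,Wu00}]\label{fact:lsi}
Let $Q=\bigotimes_{k\ge1}\Poi(\theta_k)$ with $\sum_k\theta_k<\infty$. Every positive integrable $f$ satisfies
\[
\E_Q[f\ln f]-\E_Q[f]\ln\E_Q[f]\le\sum_k\theta_k\,\E_Q\left[\frac{(f(\Phi+e_k)-f(\Phi))^2}{f(\Phi)}\right].
\]
\end{fact}

The following consequence is a multivariate form of an argument in~\cite{KHJ05}.

\begin{lemma}\label{lem:score}
Let $P$ be the law of the profile of finitely many independent counts $X_i\sim\Poi(x_i)$, and let $a_k=\sum_i\pi_{x_i}(k)$. For $Q$ as in Fact~\ref{fact:lsi}, with all $\theta_k>0$,
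\[
\KL(P\|Q)\le\sum_{k\ge1}\frac{(a_k-\theta_k)^2+\sum_i(x_i^k/k!)^2}{\theta_k}.
\]
\end{lemma}
\begin{proof}
Let $f=P/Q$. If $f(\varphi)=0$, then $f(\varphi+e_k)=0$. Apply Fact~\ref{fact:lsi} to $f+\eta$ and let $\eta\downarrow0$. This gives
\[
\KL(P\|Q)\le\sum_k\frac{\E_P[(g_k(\Phi)-\theta_k)^2]}{\theta_k},
\qquad
g_k(\varphi)=\frac{(\varphi_k+1)P(\varphi+e_k)}{P(\varphi)} .
\]
Counting the elements that are seen $k$ times, we have
\[
(\varphi_k+1)P(\varphi+e_k)=\sum_i\Pr[X_i=k,\ \Phi=\varphi+e_k]=\sum_i\frac{x_i^k}{k!}\Pr[X_i=0,\ \Phi=\varphi].
\]
Hence $g_k(\Phi)=\E[S_k\mid\Phi]$, where $S_k=\sum_i(x_i^k/k!)\mathbf 1\{X_i=0\}$. This sum has mean $a_k$ and variance at most $\sum_i(x_i^k/k!)^2$. Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:accept}
Let $\dtv(p,\U_S)\le\eps$ and $n=|S|$. Suppose that an $(\eps,\delta)$-tester outputs YES on $p$ with probability at least $1/2$. Then its cost on $p$ is $\Omega(M(n))$ if $n\ge2$, and $\Omega(L/\eps)$ if $n=1$.
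\end{lemma}
\begin{proof}
Let $c$ be the cost on $p$, and let $m\ge4c$. For a finite measure $q$, let $P_q$ be the law of the profile of independent $\Poi(mq_i)$ counts. Call $q$ \emph{far} if $q/\|q\|_1$ is $\eps$-far from $\C$. Let $\phi$ be the probability, given the profile, that the tester outputs YES before exhausting the sample.

By Markov's inequality, $\E_{P_p}[\phi]\ge1/4$. If $q$ is far, then $\E_{P_q}[\phi]\le\delta$. Let $Q$ be a mixture of laws $P_q$ in which $q$ is far with probability at least $1-\delta$. Then \eqref{eq:dp} gives
\begin{equation}\label{eq:kl}
\KL(P_p\|Q)\ge\tfrac14\ln\tfrac1{2\delta}-\ln2\ge L/5 .
\end{equation}

If $n=1$, add a new element of mass $2\eps$ to $p$. The resulting measure is far, and the divergence is at most $2\eps m$. Taking $m=4c$ gives $c=\Omega(L/\eps)$.

From now on let $n\ge2$, $\lambda=m/n$ and $\gamma=32\eps$. Set $B=\{i\in S:|np_i-1|\le8\eps\}$. Since $\|p-\U_S\|_1\le2\eps$, we have $|B|>3n/4$, and hence $\lfloor|B|/2\rfloor\ge n/4$. Call a mass \emph{raised} if it equals $(1+\gamma)p_i$ for some $i\in B$, and \emph{lowered} if it equals $(1-\gamma)p_i$ for some $i\in B$. All such masses lie in $[1/(2n),3/(2n)]$. Each raised mass exceeds each lowered one by at least $(2\gamma-16\eps)/n\ge\gamma/n$.

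A measure $q$ is far if $\|q\|_1\le4$ and $q$ has at least $n/4$ raised and $n/4$ lowered masses. To see this, fix $h\ge0$ and a finite set $S'$. Each pair of one raised and one lowered element contributes at least $\gamma/n$ to $\|q-h\mathbf 1_{S'}\|_1$. So the normalized measure is at distance at least $(\gamma/4)/8=\eps$ from $\C$.

\medskip\noindent\textbf{Case I: $m\ge n$.}
Form $\lfloor|B|/2\rfloor$ disjoint pairs in $B$. In each pair, raise one element and lower the other, according to an independent uniform sign. Every resulting measure is far. By data processing, it suffices to bound the divergence between the count vectors, which is a sum over the pairs.

Consider a pair with rates $x,y=\Theta(\lambda)$ and counts $X,Y$. Put $a=\operatorname{artanh}\gamma$. The likelihood ratio of the mixture to the original law is
\[
(1-\gamma^2)^{(X+Y)/2}\cosh\Xi,\qquad \Xi=a(X-Y)-\gamma(x-y).
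\]
Since $-\ln(1-\gamma^2)=2\ln\cosh a\le a^2$, the divergence of the pair is at most
\[
\tfrac12a^2(x+y)-\E[\ln\cosh\Xi].
\]
This is $O(\gamma^2\lambda)$. Moreover, $\ln\cosh z\ge z^2/2-z^4/12$ and $\E[\Xi^2]\ge a^2(x+y)$. So the divergence is also at most $\E[\Xi^4]/12$.

Now $\E[\Xi]=(a-\gamma)(x-y)=O(\gamma^3\lambda)$. The fourth central moment of $\Xi$ is $a^4(x+y+3(x+y)^2)=O(\gamma^4\lambda^2)$. Hence $\E[\Xi^4]=O(\gamma^4\lambda^2)$ when $\gamma^2\lambda\le1$. Summing over the pairs and using \eqref{eq:kl}, we get
\begin{equation}\label{eq:dense}
L=O\big(n\min\{\gamma^2\lambda,\gamma^4\lambda^2\}\big)=O(\Lambda(m,n)).
\end{equation}

\noindent\textbf{Case II: $m<n$.}
Since $n\ge4c$, we may apply Case I with sample size $n$. It gives $L=O(n\eps^4)$.

Delete the elements of $B$. For each $i\in B$ and each $\xi\in\{1-\gamma,1+\gamma\}$, independently create $\Poi(1/(2\xi))$ new elements of mass $\xi p_i$. The numbers of new raised and lowered elements are Poisson with means in $[n/3,2n/3]$. Both lie in $[n/4,n]$ except with probability $4e^{-\Omega(n)}$. This is at most $\delta$, because $L=O(n\eps_0^4)$ and $\eps_0$ is small. When both lie in that range, the measure is far. So \eqref{eq:kl} applies.

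The elements outside $B$ contribute the same independent term to both profiles, and we discard it by data processing. Write $x_i=mp_i$, and let $\xi$ be uniform on $\{1\pm\gamma\}$. The profile of the new elements has independent Poisson coordinates, with means
\[
\theta_k=\sum_{i\in B}\E_\xi\big[\xi^{-1}\pi_{\xi x_i}(k)\big]=\Omega\big(n(\lambda/2)^k/k!\big).
\]
Let $a_k=\sum_{i\in B}\pi_{x_i}(k)$. Expanding the exponentials gives
\[
\theta_k-a_k=\sum_{i\in B}\sum_{j\ge0}\frac{(-1)^jx_i^{k+j}}{k!\,j!}\big(\E[\xi^{k+j-1}]-1\big).
\]
The last factor vanishes for $k+j\le2$, and it always lies in $[0,2^{k+j}\gamma^2]$. Since $x_i\le2\lambda$ and $\lambda<1$,
\[
|\theta_k-a_k|=O\big(n\gamma^2\,4^k\lambda^{\max\{k,3\}}/k!\big).
\]
Lemma~\ref{lem:score} now bounds the divergence by
\[
O\Big(n\gamma^4\sum_{k\ge1}\frac{32^k\lambda^{2\max\{k,3\}-k}}{k!}+\sum_{k\ge1}\frac{(8\lambda)^k}{k!}\Big)=O(n\gamma^4\lambda^3+1).
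\]
As $\delta_0$ is small, \eqref{eq:kl} yields $L=O(m^3\eps^4/n^2)=O(\Lambda(m,n))$.

Take $m=4c$. In either case $\Lambda(4c,n)=\Omega(L)$, and so $c=\Omega(M(n))$.
\end{proof}

\subsection{Instance Optimality}

Theorem~\ref{thm:main}(iii) is Lemma~\ref{lem:accept} with $p=\U_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\mathcal A$ be any $(\eps,\delta)$-tester, with cost $c$ on $p$. We show that our tester has cost $O(Rc)$. By Lemma~\ref{lem:basecost}, we may assume that $c\le L/(\eps^2\|p\|_3)$.

Suppose that $\mathcal A$ outputs YES on $p$ with probability at least $1/2$. Then $p$ is not $\eps$-far from $\C$, so $\dtv(p,\U_S)<\eps$ for some $S$. If $|S|\ge2$, our cost is $O(M(|S|))$ by Lemma~\ref{lem:basecost}. If $|S|=1$, it is $O(L/\eps)$ by Lemma~\ref{lem:point}. In both cases it is $O(c)$ by Lemma~\ref{lem:accept}.

Otherwise $\mathcal A$ outputs NO with probability at least $1/2$. Truncating it after $4c$ samples shows that $w(p)\le4c$. Then
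\[
\ln\ln(16+w(p)\|p\|_3)\le\ln\ln(16+4L/\eps^2)=O(L+\ln\ln(1/\eps)),
\]
and Lemma~\ref{lem:track} bounds our cost by $O(Rc)$.
\end{proof}

\subsection{The Competitive Ratio Is Optimal}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For $\eps\le d\le1/10$, the distribution $p_d=(1/2+d,1/2-d)$ is $\eps$-far from $\C$.

We first show that $\OPT(p_d)=O(L/d^2)$. Run any $(\eps,\delta/2)$-tester in parallel with the following rule, where $C$ is a large constant. In round $j=1,2,\dots$, draw $t=\lceil CjL/d^2\rceil$ fresh samples. Output NO if exactly two elements appear and one has frequency at least $(1+d)/2$.

A round never rejects $\U_1$. It rejects $\U_2$ with probability at most $2e^{-td^2/2}$. For $n\ge3$, it rejects $\U_n$ with probability at most $\binom n2(2/n)^t\le2(2/3)^{t-2}$. In each case the bounds sum to at most $\delta/2$ over all rounds. Each round rejects $p_d$ with probability at least $1/2$, which gives the claimed cost.

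Now fix an $(\eps,\delta)$-tester. Suppose that its cost on every $p_d$ is at most $\kappa L/d^2$, where $\kappa\ge1$. Let $E_d$ be the event that it outputs NO after a number of samples in the interval
\[
\Big(\frac1{200d^2},\ \frac{10\kappa L}{d^2}\Big].
\]
We have $\KL(p_d\|\U_2)\le4d^2$. By Pinsker's inequality, an earlier NO has probability at most $\delta+0.1$ under $p_d$. By Markov's inequality, a later stop has probability at most $0.1$. Hence $\Pr_{p_d}[E_d]\ge1/2$. The event depends on at most $10\kappa L/d^2$ samples, so \eqref{eq:dp} gives
\[
\Pr_{\U_2}[E_d]\ge e^{-82\kappa L}.
\]
The events $E_d$ with $d=\eps(2000\kappa L)^{j/2}\le1/10$, $j=0,1,\dots$, are disjoint. There are at least $\ln(1/(10\eps))/\ln(2000\kappa L)$ of them. Their probabilities under $\U_2$ sum to at most $1$, so $\kappa L=\Omega(\ln\ln(1/\eps))$.

It follows that the tester's largest ratio to $\OPT(p_d)$ is $\Omega(\ln\ln(1/\eps)/L)$ whenever this quantity exceeds a large constant. The ratio is always at least $1$. It is therefore $\Omega(R)$.
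\end{proof}

\section{Conclusions}

We have determined the sample complexity of generalized uniformity testing at every confidence level, together with the best ratio by which one tester can approach the optimum on all inputs. Two questions remain. The procedure \textsc{Base} is elementary, but \textsc{Profile-Test} approximates permanents. Can a statistic computable in nearly linear time achieve the same ratio? Also, Lemma~\ref{lem:key}(ii) extends to other null distributions, so the main obstacle to treating other symmetric properties is an analogue of Lemma~\ref{lem:key}(i). For which properties does the expected divergence remain bounded?

\end{document}
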